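# The exact risk of a recursive superquantile algorithm, and a one-pass estimator that is efficient up to $O(n^{-2})$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costa and Gadat bounded the mean squared error of a recursive superquantile estimator. At the optimal rate $1/n$, their constant does not match the central limit theorem. Under weaker assumptions, we obtain the sharp constant and the exact second-order term. Their estimator is in general inefficient. We therefore construct a one-pass estimator that stores six real numbers and has risk $\tau^2/n+O(n^{-2})$, where $\tau^2$ is the efficient variance. We prove that, in the local minimax sense, no estimator improves on it by more than $O(n^{-2})$, even with access to the whole sample.

## 1. Setting and known results

Let $X,X_1,X_2,\dots$ be i.i.d. with distribution function $F$ and $EX_+^2<\infty$. Fix $\alpha\in(0,1)$. Let $q$ be the $\alpha$-quantile and $s=E[X\mid X>q]$ the superquantile. Put
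$$\beta=1-\alpha,\qquad \sigma^2=\alpha\beta,\qquad \lambda=q/\beta,\qquad H(x)=F(q+x)-\alpha,$$
$$\xi=1_{X>q}-\beta,\qquad \zeta=\frac{(X-q)_+}{\beta}-(s-q),\qquad \tau^2=E\zeta^2,\qquad v=\frac{\operatorname{Var}(X1_{X>q})}{\beta^2}.$$
We use three increasingly strong conditions. All are local at $q$, since $H$ is bounded.

- **(A0)** For some $f_0,L>0$, we have $|H(x)-f_0x|\le Lx^2$ for all $x$.
- **(A1)** Near $q$, $X$ has a density $f$ that is differentiable at $q$, with $f_0=f(q)>0$. We write $f_1=f'(q)$.
- **(A2)** In addition, $f'$ exists and is $\delta$-Hölder near $q$ for some $\delta\in(0,1]$.

Let $a_n=a_1n^{-a}$ with $\frac12<a<1$, and $b_n=\gamma(n+1)^{-b}$ with $\frac12<b\le1$, where $a_1,\gamma>0$. Starting from deterministic values, the algorithm of Costa and Gadat [1] is
$$\theta_{n+1}=\theta_n-a_n(1_{X_n\le\theta_n}-\alpha),\qquad \bar\theta_n=\frac1n\sum_{k\le n}\theta_k,$$
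$$\hat\vartheta_{n+1}=\hat\vartheta_n+b_n\big(\beta^{-1}X_n1_{X_n>\bar\theta_n}-\hat\vartheta_n\big).$$

They assume $a<b$, a moment of order greater than $2$, and a bounded density with $f(q)>0$ and $(1+|x|)|f'(x)|$ bounded on $\mathbb R$. Their main theorem [1, Theorem 1.2] states that
$$E(\hat\vartheta_n-s)^2\le\begin{cases}\frac v2b_n+Cn^{-(1+b)/2},& b<1,\\ C_{\alpha,\gamma}/n+Cn^{-\min(1+a/2,\,2-a)},& b=1,\ \gamma>\frac{1+a}2,\end{cases}\tag{1}$$
where
$$C_{\alpha,\gamma}=\frac{4\gamma^2\sigma^2}{(2\gamma-1)^2f_0^2}\left[1+\sqrt{1+\frac{(2\gamma-1)vf_0^2}{4\sigma^2}}\right]^2.$$
For $b=1$, their central limit theorem has variance
$$S_\gamma=\frac{\gamma^2v-2\gamma\lambda\alpha(s-q)}{2\gamma-1}.$$
They point out the gap between $C_{\alpha,\gamma}$ and $S_\gamma$, and leave open the comparison of $\min_\gamma S_\gamma$ with $\tau^2$.

Other recursions are known to have asymptotic variance $\tau^2$ [2, 3]. For such a recursion, Crépey, Frikha and Louzi [4] prove the finite-sample bound $C/n$, without the sharp constant. The papers [5, 6] address different questions, namely deviation bounds and high-dimensional streaming regression.

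For the averaged quantile, [1] and Gadat and Panloup [7] obtain the sharp leading term, with a remainder that is at best $n^{-5/4}$. The leading bias of the projected quantile recursion is computed in [8]. The competition between bias and variance error also appears in the Gaussian approximation lower bounds of [9, 10].

## 2. New results

Set
$$\rho=\min(2a,2-a)\in(1,\tfrac43],\qquad \mu=\frac{f_1\sigma^2}{4f_0(1-a)}.$$

**Theorem 1 (exact risk).**

(i) Assume (A1), $b=1$ and $\gamma>\rho/2$. Then
$$E(\hat\vartheta_n-s)^2=\frac{S_\gamma}{n}+\frac{K+o(1)}{n^{\rho}},$$
where $K=K_11_{a\ge2/3}+K_21_{a=2/3}+K_31_{a\le2/3}$ and
$$K_1=\frac{2\lambda\alpha\gamma^2\,(q+(\gamma-1)s)}{a_1f_0(\gamma+a-1)(2\gamma+a-2)},\quad K_2=\frac{\lambda^2\sigma\gamma^2\sqrt{a_1f_0/\pi}}{(\gamma-\frac13)(2\gamma-\frac43)},\quad K_3=\Big(\frac{\lambda\mu a_1\gamma}{\gamma-a}\Big)^2.$$
If $\frac12<\gamma\le\rho/2$, the risk is $S_\gamma/n+O(n^{-2\gamma+\epsilon})$ for every $\epsilon>0$.

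(ii) Assume (A0) and $b<1$, with no ordering between $a$ and $b$. Let $\chi=\lim f_0a_n/(f_0a_n+b_n)$. Then
$$E(\hat\vartheta_n-s)^2=\frac v2\,b_n+\frac{bv/4-\lambda\alpha(\chi s-q)+o(1)}{n}.$$

Theorem 1 covers the whole parameter range of (1).

- Part (ii) improves the remainder from $n^{-(1+b)/2}$ to $1/n$ and identifies its coefficient.
- Part (i) gives the two-sided bound $|E(\hat\vartheta_n-s)^2-S_\gamma/n|\le Cn^{-\rho}$ for all $n\ge1$. The exponent is optimal whenever $K\ne0$. In particular, if $a<\frac23$ and $qf_1\ne0$, the exponent $1+a/2$ in (1) is incompatible with the sharp constant.
- For $q\ge0$ we have $S_\gamma\le\gamma^2v/(2\gamma-1)<C_{\alpha,\gamma}$. For $q<0$ and large $f_0$, $C_{\alpha,\gamma}$ can fall below $S_\gamma$, and then Theorem 1 also corrects (1).

The same proof improves the quantile remainder from $n^{-5/4}$ to $n^{-4/3}$, attained at $a=\frac23$.

**Theorem 2.** Under (A1),
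$$f_0^2\,E(\bar\theta_n-q)^2=\frac{\sigma^2}{n}+\frac{\sigma^2}{2f_0n^2a_n}+\mu^2a_n^2+o(n^{-\rho}).$$

Since $v=E(\zeta+\lambda\xi)^2$ and $E\zeta\xi=\alpha(s-q)$, expanding the square gives
$$S_\gamma=\tau^2+\frac{E\big((\gamma-1)\zeta+\gamma\lambda\xi\big)^2}{2\gamma-1}.$$
Hence $S_\gamma>\tau^2$ unless $\gamma=1$ and $q=0$. This settles the comparison left open in [1], and shows that a smaller risk requires another estimator.

**A new estimator.** Let $\ell(t,x)=t+(x-t)_+/\beta$, so that $s=\min_tE\ell(t,X)$ [11]. Let $\ell_k$ be the polynomial of degree at most $3$ that agrees with $\ell(\cdot,X_k)$ at the four points $\bar\theta_k+ik^{-1/2}$, $i=0,1,2,3$. Define
$$G_n=\frac1n\sum_{k\le n}\ell_k,\qquad \vartheta^*_n=\min\big\{G_n(t):|t-\bar\theta_n|\le n^{-3/8}\big\}.$$
Besides $n$, the algorithm stores $\theta_n$, $\bar\theta_n$ and the four coefficients of $G_n$. Each step has constant cost and uses no knowledge of $F$. Summarising past losses by a polynomial is an idea from renewable estimation [12], and interpolation is used for streaming quantile methods in [13].

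**Theorem 3.** Let $\zeta_k$ be $\zeta$ evaluated at $X_k$. Under (A0), for all $p<\infty$ and $n\ge1$,
$$\Big\|\vartheta_n^*-s-\frac1n\sum_{k\le n}\zeta_k\Big\|_p\le\frac{C_p}{n},\qquad \Big|E(\vartheta_n^*-s)^2-\frac{\tau^2}{n}\Big|\le\frac{C\log(n+1)}{n^2}.$$
Under (A2), for all $n\ge1$,
$$\Big|E(\vartheta_n^*-s)^2-\frac{\tau^2}{n}\Big|\le\frac C{n^2}.$$

The first bound fails for the standard efficient estimator $\frac1n\sum_{k\le n}\ell(\theta_k,X_k)$ of [3, 4]. Indeed, $E\ell(q+x,X)-s=f_0x^2/(2\beta)+O(|x|^3)$, so by Lemma 5 below its bias is asymptotic to $\alpha a_n/(4(1-a))$.

**Theorem 4 (optimality).** Assume (A2). For every small enough $\epsilon>0$ there are laws $(P_t)_{0\le t\le\epsilon}$, with $P_0$ the law of $X$ and $\|P_t-P_0\|_{TV}\le Ct$, that have the following property. For an estimator $T=T(X_1,\dots,X_n)$ put
$$\mathcal R_n(T)=\sup_t\big\{E_{P_t}(T-s_t)^2-\tau_t^2/n\big\},$$
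where $s_t,\tau_t^2$ are the values of $s,\tau^2$ under $P_t$. Then for all $n\ge1$,
$$-\frac{4\pi^2}{\epsilon^2n^2}\le\inf_T\mathcal R_n(T)\le\mathcal R_n(\vartheta_n^*)\le\frac C{n^2}.$$

To my knowledge these four theorems are new. As in [1], the constants $C$ are not computed numerically. I do not determine the best constant at order $n^{-2}$.

## 3. The quantile recursion

Write $E_k=E[\,\cdot\mid X_1,\dots,X_k]$. We write $Y_n\preceq t_n$ if $\|Y_n\|_p\le C_pt_n$ for every finite $p$. We use two standard tools.

*Chung's lemma.* Suppose $x_{n+1}=(1-\kappa_n)x_n+\kappa_nt_n$, where $\kappa_n\sim c_0n^{-d}$, $c_0>0$ and $0<d<1$. If $n^pt_n$ is bounded, so is $n^px_n$. If $n^pt_n$ converges, $n^px_n$ has the same limit. For $x_n\ge0$, the boundedness statement also holds with "$\le$" in the recursion.

*Rosenthal's inequality.* For martingale differences $d_k$ and $p\ge2$,
$$\Big\|\sum d_k\Big\|_p\lesssim\Big(\sum\|E_{k-1}d_k^2\|_{p/2}\Big)^{1/2}+\Big(\sum E|d_k|^p\Big)^{1/p}.$$

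Put $e_k=\theta_k-q$, $\bar e_k=\bar\theta_k-q$, $R(x)=H(x)-f_0x$, and
$$g_k=1_{X_k\le\theta_k}-\alpha=H(e_k)-\Delta_k.$$
The $\Delta_k$ are bounded martingale differences and $e_{k+1}=e_k-a_kg_k$.

For $j<n$ let $\Gamma_{j,n}=a_j\prod_{j<i<n}(1-f_0a_i)$. Then
$$e_n=e_1\prod_{i<n}(1-f_0a_i)+\sum_{j<n}\Gamma_{j,n}\big(\Delta_j-R(e_j)\big).\tag2$$
We have $|\Gamma_{j,n}|\lesssim a_j\exp(-c_0(n^{1-a}-j^{1-a}))$. Thus the initial term, and the weights with $j\le(1-\epsilon)n$, decay faster than any power of $n$. This bound and Chung's lemma give, for $m\ge1$ and real $p$,
$$\sum_{j<n}|\Gamma_{j,n}|^mj^p\lesssim a_n^{m-1}n^p,\quad \sum_{n>j}|\Gamma_{j,n}|n^p\lesssim j^p,\quad \sum_{j<n}\Gamma_{j,n}\to\frac1{f_0},\quad \sum_{j<n}\Gamma_{j,n}^2\sim\frac{a_n}{2f_0}.\tag3$$
Let $u_n=\sum_{j<n}\Gamma_{j,n}\xi_j$, where $\xi_j$ is $\xi$ evaluated at $X_j$.

**Lemma 5.** Under (A0),
$$e_n,u_n\preceq\sqrt{a_n},\qquad \bar e_n\preceq n^{-1/2},\qquad |Ee_n|\lesssim a_n,\qquad \|e_n-u_n\|_4\lesssim a_n^{3/4},$$
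$$Ee_n^2\sim\frac{\sigma^2a_n}{2f_0},\qquad E(e_n)_+\sim\frac\sigma2\sqrt{\frac{a_n}{\pi f_0}},\qquad E\bar e_n^2\sim\frac{\sigma^2}{nf_0^2}.$$

*Proof.* We adapt the Lyapunov method of [1, 7]. For integers $p\ge0$ let $V_p=\sinh^{2p}$. By (A0) and monotonicity, $H(x)\coth x\ge c_0>0$. Hence $HV_p'\ge c_0V_p$ for $p\ge1$.

Moreover $V_p''=2p(2p-1)V_{p-1}+4p^2V_p$, and $|\sinh(x+h)|\lesssim|\sinh x|+|h|$ for $|h|\le a_1$. Taylor's formula gives
$$EV_p(e_{n+1})\le(1-c_0a_n+Ca_n^2)EV_p(e_n)+Ca_n^2EV_{p-1}(e_n)+Ca_n^{2p}.$$
By induction on $p$ and Chung's lemma, $EV_p(e_n)\lesssim a_n^p$. So $e_n\preceq\sqrt{a_n}$, and (2) gives $|Ee_n|\lesssim a_n$.

Next we use the classical Abel summation
$$B_n:=\sum_{k\le n}g_k=\frac{e_1}{a_1}-\frac{e_{n+1}}{a_n}+\sum_{k=2}^n\Big(\frac1{a_k}-\frac1{a_{k-1}}\Big)e_k\ \preceq\ n^{a/2}.\tag4$$
We have $nf_0\bar e_n=\sum_{k\le n}\Delta_k+B_n-\sum_{k\le n}R(e_k)$. The last sum is $\preceq n^{1-a}$, and $E\Delta_k^2\to\sigma^2$. Both claims about $\bar e_n$ follow.

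Finally, $\Delta_j-\xi_j$ is bounded, with conditional variance at most $|H(e_j)|\lesssim|e_j|$. Rosenthal's inequality with (2) and (3) gives $u_n\preceq\sqrt{a_n}$ and $\|e_n-u_n\|_4\lesssim a_n^{3/4}$. By (3) and Lyapunov's central limit theorem, $u_n/\sqrt{a_n}$ converges in law to $N(0,\sigma^2/(2f_0))$. So does $e_n/\sqrt{a_n}$, and uniform integrability gives the remaining claims. ∎

The next lemma treats the nonlinear term. It splits that term into a martingale, a deterministic bias, and an error small enough for the Cauchy–Schwarz inequality.

**Lemma 6.** Assume (A1). Let $\kappa=f_1/(4f_0)$ and $m_k=(1-2\kappa e_k)\Delta_k$. Then $Em_k^2=\sigma^2+O(a_k)$, and
$$f_0\bar e_n=\frac1n\sum_{k\le n}(m_k+g_k)-d_n+\varepsilon_n.$$
Here $d_n=(\mu+o(1))a_n$ is deterministic, and $\varepsilon_n$ is a function of $X_1,\dots,X_n$ with $\|\varepsilon_n\|_2=o(n^{1/2-\rho})$.

*Proof.* We have
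$$E_{k-1}m_k^2=(1-2\kappa e_k)^2(\alpha+H(e_k))(\beta-H(e_k))=\sigma^2+\text{const}\cdot e_k+O(e_k^2).$$
The first claim follows from Lemma 5.

Let $r(x)=(1-2\kappa x)H(x)-f_0x$. Then
$$f_0e_k=m_k+g_k-2\kappa e_kg_k-r(e_k).$$
Since $g_k^2=\sigma^2+(1-2\alpha)g_k$,
$$2e_kg_k=\frac{e_k^2-e_{k+1}^2}{a_k}+\sigma^2a_k+(1-2\alpha)(e_k-e_{k+1}).$$
Abel summation therefore gives
$$\Big\|\sum_{k\le n}2e_kg_k-\sigma^2\sum_{k\le n}a_k\Big\|_2=O(\log n).$$

By the choice of $\kappa$, $r'(x)=o(|x|)$ at $0$. Let $\tilde r$ be continuous, equal to $r$ on a small interval around $0$, and constant on each side of that interval. Then $|r(x)-\tilde r(x)|\lesssim|x|^3$. Also $|\tilde r'(x)|\le\epsilon|x|+C_\epsilon x^2$ almost everywhere, for every $\epsilon>0$. Lemma 5 and Hölder's inequality give
$$\|r(e_k)-\tilde r(u_k)\|_2=o(a_k^{5/4}),\qquad E\tilde r(u_k)=o(a_k).$$

Replacing $\xi_j$ by an independent copy changes $u_k$ by at most $|\Gamma_{j,k}|$. It thus changes $\tilde r(u_k)$ by $|\Gamma_{j,k}|\,o(\sqrt{a_k})$ in $L^2$, uniformly in $j$. By the Efron–Stein inequality and (3),
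$$\operatorname{Var}\sum_{k\le n}\tilde r(u_k)\le\sum_{j\le n}\Big(\sum_{k>j}|\Gamma_{j,k}|\,o(\sqrt{a_k})\Big)^2=o(n^{1-a}).$$

Take $nd_n=\sum_{k\le n}(\kappa\sigma^2a_k+E\tilde r(u_k))$. We have shown that
$$n\|\varepsilon_n\|_2=O(\log n)+o\big(n^{1-5a/4}+n^{(1-a)/2}\big).$$
Both exponents are convex combinations of $\frac32-2a$ and $a-\frac12$. The larger of these two numbers is $\frac32-\rho>0$, which proves the lemma. ∎

## 4. Proofs of Theorems 1 and 2

Let $y_n=\hat\vartheta_n-s$ and $D(x)=\beta^{-1}E[X1_{X>q+x}]-s$. Then
$$y_{n+1}=(1-b_n)y_n+b_n\big(D(\bar e_n)+\eta_n\big),\tag5$$
where $\eta_n=\beta^{-1}X_n1_{X_n>\bar\theta_n}-s-D(\bar e_n)$ is a martingale difference.

From $|D(x)+\lambda H(x)|\le|xH(x)|/\beta$ we get $D(x)=-\lambda f_0x+O(x^2)$ and $|D(x)|\lesssim|x|$. Similarly $E[X^2|1_{X>q+x}-1_{X>q}|]\lesssim|x|+|x|^3$. Hence
$$E\eta_k^2=v+O(k^{-1/2}).\tag6$$
Also,
$$\begin{aligned}E_{k-1}\eta_k\Delta_k&=s+D(e_k\vee\bar e_k)-(s+D(\bar e_k))(\beta-H(e_k))\\&=\alpha s+sf_0e_k-\lambda f_0(e_k)_++O(|\bar e_k|+\bar e_k^2+e_k^2).\end{aligned}$$
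By Lemma 5, $E\eta_k\Delta_k\to\alpha s$, and under (A1)
$$E\eta_km_k=\alpha s-\frac{\lambda\sigma}2\sqrt{f_0a_k/\pi}+o(\sqrt{a_k}).\tag7$$

### Proof of Theorem 1(i)

Fix $\gamma'\in(\frac12,\min(\gamma,1))$, choosing $2\gamma'>\rho$ if $2\gamma>\rho$. Put $\omega_k=n^{-\gamma'}k^{\gamma'-1}$. Call a quantity *negligible* if it is $o(n^{-\rho})+O(n^{-2\gamma'})$. Terms written $o(\cdot)$ in $k$ are uniform in $n$. Summing powers shows that
$$\sum_{k\le n+1}\omega_k^2\,o(k^{1-\rho})\quad\text{and}\quad\Big(\sum_{k\le n+1}\omega_k\,o(k^{-\rho/2})\Big)^2\quad\text{are negligible.}\tag8$$
If $2\gamma\le\rho$, this remains true with $O$ in place of $o$.

**Step 1: decomposition.** Define
$$w_k=b_k\prod_{k<i\le n}(1-b_i),\qquad c_k=\sum_{i=k}^n\frac{w_i}i,\qquad w(t)=\gamma t^{\gamma-1},\qquad c(t)=\int_t^1\frac{w(x)}x\,dx.$$
On $(0,1]$, the functions $w,c$ are $O(t^{\gamma'-1})$ and their derivatives are $O(t^{\gamma'-2})$. Comparing sums with integrals gives
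$$w_k=\tfrac1nw(\tfrac kn)+O(\omega_k/k),\qquad c_k=\tfrac1nc(\tfrac kn)+O(\omega_k/k).\tag9$$
In particular $|w_k|+|c_k|\lesssim\omega_k$.

By (5) and Lemma 6, $y_{n+1}=\mathcal M+\mathcal B+\mathcal D+\mathcal E$, where
$$\mathcal M=\sum_{k\le n}(w_k\eta_k-\lambda c_km_k),\qquad \mathcal B=-\lambda\sum_{k\le n}c_kg_k,\qquad \mathcal E=\sum_{k\le n}w_k\varepsilon_k',$$
and $\mathcal D=\lambda\sum_{k\le n}w_kd_k+O(n^{-\gamma})$ is deterministic. Here $\varepsilon_k'=-\lambda\varepsilon_k+O(\bar e_k^2)$ depends only on $X_1,\dots,X_k$, and $\|\varepsilon_k'\|_2=o(k^{1/2-\rho})$. We note that
$$E\mathcal M=0,\qquad \|E_k\mathcal M\|_2\lesssim\omega_k\sqrt k,\qquad |\mathcal D|\lesssim n^{-\rho/2}+n^{-\gamma'}.$$

**Step 2: negligible terms.** By (8), $E\mathcal E^2$ is negligible. So is $E\mathcal M\mathcal E$, because
$$|E\mathcal M\mathcal E|\le\sum_k|w_k|\,\|E_k\mathcal M\|_2\,\|\varepsilon_k'\|_2.$$

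Abel summation gives $\mathcal B=\lambda\sum_{k\le n+1}z_ke_k$, where $|z_k|\lesssim\omega_kk^{a-1}$ and
$$z_k=\frac{c_{k-1}}{a_{k-1}}-\frac{c_k}{a_k}=\frac{w_k-ac_k+O(\omega_k/k)}{ka_k}\qquad(2\le k\le n).$$
Write $e_k=(e_k-u_k)+u_k$. Lemma 5, independence of the $\xi_j$, and (3) give
$$E\mathcal B^2\lesssim\Big(\sum_k\omega_kk^{a/4-1}\Big)^2+\sum_j\omega_j^2j^{2a-2},$$
which is negligible by (8). So $Ey_{n+1}^2=E\mathcal M^2+2E\mathcal M\mathcal B+\mathcal D^2$ up to a negligible term.

**Step 3: the covariance.** Insert (2) in $E\mathcal Me_k$. The terms involving $R$ contribute $O(\omega_k\sqrt k\,a_k)=o(1)\omega_k$. Hence, for $k\le n$,
$$\begin{aligned}E\mathcal Me_k&=\sum_{j<k}\Gamma_{j,k}\big(w_jE\eta_j\Delta_j-\lambda c_jEm_j\Delta_j\big)+o(1)\omega_k\\&=\frac\alpha{f_0}(sw_k-qc_k)+o(1)\omega_k.\end{aligned}$$
The second line uses (3), (9), the concentration of $\Gamma_{j,k}$ on $j/k\to1$, and $\lambda Em_j\Delta_j\to\lambda\sigma^2=\alpha q$. For $k=n+1$ the first line gives $O(1/n)$, so that index contributes only $O(n^{a-3})$ to $E\mathcal M\mathcal B$.

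**Step 4: evaluation.** We have $\sqrt{a_k}+k^{a-1}\lesssim k^{1-\rho}$ and $k^{-1/2}=o(k^{1-\rho})$. By Lemma 6, Step 3 and (6)–(8), up to a negligible term,
$$\begin{aligned}Ey_{n+1}^2={}&\sum_{k\le n}\big(vw_k^2-2\lambda\alpha s\,w_kc_k+\lambda\alpha q\,c_k^2\big)\\&+\frac{2\lambda\alpha}{f_0}\sum_{k\le n}\frac{(sw_k-qc_k)(w_k-ac_k)}{ka_k}+\lambda^2\sigma\sqrt{\frac{f_0}\pi}\sum_{k\le n}w_kc_k\sqrt{a_k}+\mathcal D^2.\end{aligned}\tag{10}$$
For $p>\max(-1,1-2\gamma)$, Fubini's theorem and integration by parts give
$$I_p:=\int_0^1wc\,t^p\,dt=\frac{\gamma^2}{(\gamma+p)(2\gamma-1+p)},\quad\int_0^1w^2t^p\,dt=(\gamma+p)I_p,\quad\int_0^1c^2t^p\,dt=\frac{2I_p}{p+1}.$$
By (9), the derivative bounds and the case $p=0$, the first line of (10) is $S_\gamma/n$ with error $O(\sum_k\omega_k^2/k)=O(n^{-2\gamma'})$.

If $2\gamma\le\rho$, the second line is negligible. Since $\gamma'$ may be taken arbitrarily close to $\gamma$, this case is proved.

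If $2\gamma>\rho$, then (8), (9) and Riemann sums evaluate the three terms of the second line.

- The first is negligible if $a<\frac23$. Otherwise it is $(K_1+o(1))n^{a-2}$, because
$$\int_0^1(sw-qc)(w-ac)t^{a-1}dt=(q+(\gamma-1)s)I_{a-1}.$$
- The second is negligible if $a\ne\frac23$. Otherwise it is $(K_2+o(1))n^{-4/3}$, by the formula for $I_{-1/3}$.
- The third is negligible if $a>\frac23$. Otherwise $\mathcal D/a_n\to\lambda\mu\gamma/(\gamma-a)$, so it is $(K_3+o(1))n^{-2a}$.

Shifting the index from $n+1$ to $n$ costs $O(n^{-2})$. ∎

### Proof of Theorem 1(ii)

By (5) and convexity, for large $n$,
$$Ey_{n+1}^2\le(1-b_n)Ey_n^2+Cb_n/n+Cb_n^2.$$
Thus $Ey_n^2\lesssim b_n$. We now apply Chung's lemma three more times.

First, $W_n=Ey_ne_n$ satisfies
$$W_{n+1}=(1-b_n)(1-f_0a_n)W_n+a_nb_nE\eta_n\Delta_n+O\big(a_n^2\sqrt{b_n}+b_n\sqrt{a_n/n}\big).$$
The error is $o(a_nb_n)$, because $b/2<a<1$. So $f_0W_n/b_n\to\chi\alpha s$.

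Second, $\bar W_n=nf_0Ey_n\bar e_n$ satisfies
$$\bar W_{n+1}=(1-b_n)\bar W_n+b_nnf_0E[\bar e_nD(\bar e_n)]+f_0W_{n+1}.$$
By Lemma 5, $nf_0E[\bar e_nD(\bar e_n)]\to-\alpha q$. So $\bar W_n\to\alpha(\chi s-q)$.

Third, $E[y_nD(\bar e_n)]=-\lambda\bar W_n/n+o(1/n)$. By (6) and $b>\frac12$, the sequence $U_n=Ey_n^2-vb_n/2$ satisfies
$$U_{n+1}=(1-b_n)^2U_n+\frac v2(b_n-b_{n+1})-\frac{2\lambda b_n\bar W_n}n+o(b_n/n).$$
Since $b_n-b_{n+1}\sim b\,b_n/n$, we conclude that $nU_n\to bv/4-\lambda\alpha(\chi s-q)$. ∎

### Proof of Theorem 2

Let $M_n=\sum_{k\le n}m_k$. By Lemma 6,
$$f_0\bar e_n=(M_n+B_n)/n-d_n+\varepsilon_n,\qquad EM_n^2=n\sigma^2+O(na_n).$$
As in Step 3, $EM_ne_k=\sigma^2/f_0+o(1)$ as $k\to\infty$ with $k\le n+1$. The coefficients of the $e_k$ in (4) sum to zero, so $EM_nB_n=o(1/a_n)$.

As in Step 2,
$$\|B_n+e_{n+1}/a_n\|_2\lesssim n^{a/4}+n^{a-1/2}=o(n^{a/2}).$$
Hence $EB_n^2\sim\sigma^2/(2f_0a_n)$. Also $EB_n=O(\log n)$ by (4). In the expansion of $f_0^2E\bar e_n^2$, every term containing $\varepsilon_n$ is $o(n^{-\rho})$ by Cauchy–Schwarz. The theorem follows. ∎

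## 5. Proof of Theorem 3

If only (A0) is assumed, set $\delta=f_1=0$. In both cases there is a constant $L'$ with
$$|R(x)-f_1x^2/2|\le L'|x|^{2+\delta}\qquad\text{for all }x.$$
Put $\Lambda_n=\sum_{k\le n}k^{-1-\delta/2}$. We prove the $L^p$ bound and show that the risk is $\tau^2/n+O(\Lambda_n/n^2)$.

**Step 1: the interpolation error.** We have the identity
$$\ell(q+x,X)=s+\zeta-\frac{\xi x}\beta+\frac{f_0x^2}{2\beta}+\phi(x,X),$$
where
$$\phi(x,X)=\frac1\beta\int_0^x\big(1_{X\le q+t}-1_{X\le q}-f_0t\big)\,dt.$$
Clearly $|\phi(x,X)|\lesssim|x|1_{|X-q|\le|x|}+x^2$. The event $\{|X-q|\le|x|\}$ has probability $O(|x|)$, and on it $\zeta=-(s-q)+O(|x|)$. Using also $E\zeta=0$, we obtain, for all real $x$ and $p\ge1$,
$$E|\phi|^p\lesssim|x|^{p+1}+|x|^{2p},\qquad E|\zeta\phi|\lesssim x^2+|x|^3,$$
$$E\phi=\frac{f_1x^3}{6\beta}+O(|x|^{3+\delta}),\qquad E\zeta\phi=-\frac{(s-q)f_0x^2}{2\beta}+O(|x|^3).$$

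Put $h_k=k^{-1/2}$. Let $\sum_{j=0}^3\nu_{k,j}x^j$ interpolate $\phi(\cdot,X_k)$ at the nodes $x_{k,i}=\bar e_k+ih_k$. These nodes depend only on $X_1,\dots,X_{k-1}$. They are spaced $h_k$ apart, and $x_{k,i}\preceq h_k$ by Lemma 5. Lagrange's formula therefore gives
$$\nu_{k,j}=\sum_{i=0}^3A_{k,i,j}\,\phi(x_{k,i},X_k),$$
with predictable coefficients $A_{k,i,j}\preceq h_k^{-j}$. Interpolation is linear and reproduces cubics, so
$$E_{k-1}|\nu_{k,j}|^p\preceq h_k^{p(1-j)+1},\qquad E_{k-1}\big[(1+|\zeta_k|)|\nu_{k,j}|\big]\preceq h_k^{2-j},\tag{11}$$
$$E_{k-1}\nu_{k,j}\preceq h_k^{3+\delta-j}\ \ (j\le2),\qquad E_{k-1}\nu_{k,3}\preceq1,\qquad E_{k-1}[\zeta_k\nu_{k,0}]\preceq h_k^3.\tag{12}$$
The cancellations in (12) occur because the leading term of $E\phi$ affects only the coefficient of $x^3$, and that of $E\zeta\phi$ only the coefficient of $x^2$.

Let $N_j=\sum_{k\le n}\nu_{k,j}$. Apply Rosenthal's inequality with (11) to its martingale part, and Minkowski's inequality with (12) to its compensator. This gives
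$$N_0\preceq1,\qquad N_j\preceq n^{j/2-1/4}\quad(j=1,2,3).\tag{13}$$

**Step 2: the minimum.** Let $Z_n=\sum_{k\le n}\zeta_k$ and $\Xi_n=\sum_{k\le n}\xi_k$. Then $nG_n(q+x)=ns+Z_n+\Psi(x)$, where
$$\Psi(x)=-\frac{\Xi_nx}\beta+\frac{nf_0x^2}{2\beta}+\sum_{j=0}^3N_jx^j.$$
Let $J_n=[\bar e_n-n^{-3/8},\bar e_n+n^{-3/8}]$ and $x_n=\Xi_n/(nf_0)\preceq n^{-1/2}$. By (13),
$$\Psi'(x_n)=N_1+2N_2x_n+3N_3x_n^2\preceq n^{1/4},\qquad \sup_{J_n}\Big|\Psi''-\frac{nf_0}\beta\Big|\preceq n^{7/8}.$$
Consider the event that $x_n\in J_n$ and $\Psi''\ge nf_0/(2\beta)$ on $J_n$. By Markov's inequality, its complement has probability $O(n^{-m})$ for every $m$. On the event, strong convexity gives
$$0\le\Psi(x_n)-\min_{J_n}\Psi\le\frac{\beta\,\Psi'(x_n)^2}{nf_0}\preceq n^{-1/2}.$$
On the complement we use $\sup_{J_n\cup\{x_n\}}|\Psi|\preceq n$ and Hölder's inequality. Therefore
$$T_n:=n(\vartheta_n^*-s)-Z_n=-\frac{\Xi_n^2}{2\beta f_0n}+\sum_{j=0}^3\frac{N_j\Xi_n^j}{(nf_0)^j}+r_n,\qquad r_n\preceq n^{-1/2}.\tag{14}$$
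By (13), $T_n\preceq1$. This is the first claim of the theorem.

**Step 3: the cross term.** We now have
$$n^2E(\vartheta_n^*-s)^2=n\tau^2+2EZ_nT_n+O(1).$$
Here $EZ_nr_n=O(1)$ by Cauchy–Schwarz, and $EZ_n\Xi_n^2=nE\zeta\xi^2$. By (14), it remains to prove that
$$|E[Z_n\Xi_n^jN_j]|\lesssim n^j\Lambda_n\qquad(j=0,1,2,3).\tag{15}$$

For $j=0$, (12) gives
$$E[Z_n\nu_{k,0}]=E[Z_{k-1}E_{k-1}\nu_{k,0}]+E[\zeta_k\nu_{k,0}]=O(k^{-1-\delta/2}+k^{-3/2}).$$
Summing over $k$ proves (15).

For $j\ge1$, fix $k\le n$ and put $Z'=Z_n-\zeta_k$ and $\Xi'=\Xi_n-\xi_k$. Since $|\xi_k|\le1$,
$$|Z_n\Xi_n^j-Z'(\Xi')^j|\lesssim(1+|\zeta_k|)\,Y,\qquad Y=(1+|Z'|+|\Xi'|)(1+|\Xi'|)^{j-1}.$$
We have $\|Z'\|_2\lesssim\sqrt n$ and $\Xi'\preceq\sqrt n$. Hence
$$\|Y\|_{3/2}\lesssim n^{j/2},\qquad \|Z'(\Xi')^j\|_{3/2}\lesssim n^{(j+1)/2}.$$
Condition on all observations except $X_k$. This fixes $Z'$, $\Xi'$ and $Y$, and acts as $E_{k-1}$ on functions of $X_1,\dots,X_k$. By Hölder's inequality and (11),
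$$|E[Z_n\Xi_n^j\nu_{k,j}]|\lesssim n^{(j+1)/2}\,\|E_{k-1}\nu_{k,j}\|_3+n^{j/2}k^{j/2-1}.$$
Summed over $k\le n$, the second term is $O(n^j)$. By (12), the first sums to $O(n\Lambda_n)$, $O(n^2)$ and $O(n^3)$ for $j=1,2,3$ respectively. This proves (15). ∎

**Uniformity.** From Section 3 we used only $\bar e_k\preceq k^{-1/2}$. The constants in Theorem 3 thus depend only on $\alpha,a,a_1,\delta,p$ and on upper bounds for $|\theta_1-q|$, $f_0$, $1/f_0$, $|f_1|$, $L$, $L'$ and $E(X-q)_+^2$.

## 6. Proof of Theorem 4

We construct a family that is least favourable at every one of its points, and apply the van Trees inequality.

**Construction.** Choose $r>0$ such that $f\ge f_0/2$ and $f'$ is $\delta$-Hölder on $J=[q-2r,q+2r]$. For a continuous path $y:[0,\epsilon]\to[q-r,q+r]$, define probability measures by
$$dP_t^y\propto e^{-\Phi_t}\,dP_0,\qquad \Phi_t(x)=\frac1\beta\int_0^t(x-y(u))_+\,du.$$
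Since $0\le\Phi_t(x)\le t(x-q+r)_+/\beta$, the following hold for small $\epsilon$, uniformly in $y$:

- $dP_t^y/dP_0\le2$ and $\|P_t^y-P_0\|_{TV}\le Ct$;
- $P_t^y$ has density at least $f_0/4$ on $J$.

The $\alpha$-quantile of $P_t^y$ therefore lies in $[q-r,q+r]$ and is continuous in $t$.

Changing $y$ by $d$ in the supremum norm changes $\Phi_t$ uniformly by at most $\epsilon d/\beta$. It thus changes the distribution function, and hence the quantile, by at most $C\epsilon d$. For small $\epsilon$, the map from $y$ to the quantile path is a contraction. Let $(q_t)$ be its fixed point and $(P_t)$ the corresponding laws, with densities $f^{(t)}$ on $J$.

The score of this family is $-\zeta^{(t)}$, where $\zeta^{(t)}=\ell(q_t,X)-s_t$. So the Fisher information is $\tau_t^2$. Differentiation under the integral is justified by $dP_t/dP_0\le2$ and $EX_+^2<\infty$.

At $x=q_t$ we have $\partial_tP_t(X\le x)=\alpha(s_t-q_t)$. The implicit function theorem gives
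$$q_t'=-\frac{\alpha(s_t-q_t)}{f^{(t)}(q_t)}\le-c_0<0.$$
The inequality holds because $f^{(t)}$ is bounded above and below on $J$. Since $q_t$ minimises $x\mapsto E_{P_t}\ell(x,X)$, the chain rule gives
$$s_t'=-E_{P_t}\big[\ell(q_t,X)\zeta^{(t)}\big]=-\tau_t^2.$$

**Upper bound.** We have
$$\partial_x\Phi_t(x)=\beta^{-1}\operatorname{Leb}\{u\in[0,t]:q_u<x\}.$$
Since $q_u'\le-c_0$, this is Lipschitz in $x$, uniformly in $t$. The densities $f^{(t)}$ therefore have uniformly bounded, uniformly $\delta$-Hölder derivatives on $J$. So Theorem 3 holds with one constant for all $P_t$.

**Lower bound.** Take the prior $\varpi(t)=\frac2\epsilon\sin^2(\pi t/\epsilon)$ on $[0,\epsilon]$. Its Fisher information is $I=4\pi^2/\epsilon^2$. Put $\bar\tau^2=\int\tau_t^2\,\varpi\,dt$. The van Trees inequality [14] gives, for every estimator $T$,
$$\int E_{P_t}(T-s_t)^2\,\varpi\,dt\ \ge\ \frac{\big(\int s_t'\,\varpi\,dt\big)^2}{n\bar\tau^2+I}=\frac{\bar\tau^4}{n\bar\tau^2+I}\ \ge\ \frac{\bar\tau^2}n-\frac I{n^2}.$$
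Subtracting $\bar\tau^2/n$ and bounding the average by the supremum gives $\mathcal R_n(T)\ge-I/n^2$. ∎
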